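# Exact enhancement of chiral edge currents in $(d+1)$-dimensional atomic Mott-band insulators

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study $SU(N)$ Hubbard lattices with a Raman-induced synthetic dimension at one fermion per site, without mean-field approximations. For two flavors, in any dimension and at any coupling, we determine the zero-flux boundary of the Mott-band insulator. We also prove that the weak-flux chiral current is $2t^2\gamma/(U+2\Omega)$ throughout this phase. At the boundary it exceeds the non-interacting current by an explicit factor, which diverges as $\Omega/t\to0$. The boundary and the weak-flux currents are also obtained for every $N$ if the Raman gap is at least a third of the bandwidth. For arbitrary $N$ and flux, we prove that the Mott and band regimes are adiabatically connected, and we give one formula for the current in both, with a controlled error. Interactions raise the flux-averaged current from $O[(\Omega^2/t)\ln^2(t/\Omega)]$ to order $\Omega$, and no value of $U$ gives a larger order.**

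## 1 Introduction

The nuclear spin states of alkaline-earth-like atoms interact with $SU(N)$ symmetry and can be coupled by Raman beams. They then behave as the sites of a short extra dimension, threaded by a tunable magnetic flux [1]. Experiments have observed both the chiral currents along the synthetic edges [2] and the Mott localization of Raman-coupled fermions [3].

The effect of repulsion on these currents was studied in ladders by Huang, Tezuka and Cazalilla [4]. Ferraretto, Richaud, Del Re, Fallani and Capone [5] treated $d=1,2$ and $N=2,3$ at unit filling, mainly by Hartree-Fock and dynamical mean-field theory (DMFT). They found that the current grows with the repulsion $U$ and peaks on entering a hybrid Mott-band insulator, where it decays as $1/U$. Related work addresses resonant dynamics [6], flavor polarization within DMFT [7] and the non-interacting Hall response [8]. To our knowledge, the location of the transition in $d>1$, the size of the enhancement and the adiabatic connection have not been established beyond these approximations.

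Some neighboring problems are understood exactly. The saturation field of the Hubbard chain is known from the Bethe ansatz [9]. Elsewhere it is usually estimated from a single spin flip [10], which assumes that flips do not bind into clusters. Recent theorems give a Mott charge gap [11] and compare the Hubbard and Heisenberg models at strong coupling [12,13].

The closest result to our treatment of the boundary is Ref. [14]. It proves that two equal-mass fermion species with point interactions in the continuum are stable, and that for positive scattering length their ground-state energy is that of independent dimers. The case $N=2$ of our Theorem 3 is a lattice counterpart of this statement, and we claim no priority for the two-species mechanism. We give a self-contained proof that also accommodates further flavors.

Here we turn the scenario of Ref. [5] into quantitative theorems and correct it in two respects. The boundary is set by a staggered flavor excitation, which a homogeneous mean field misses. Moreover, the three-flavor current has a different flux dependence at strong coupling.

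Section 2 defines the model, and Sec. 3 presents the currents and their enhancement. Section 4 locates the transition, and Sec. 5 treats arbitrary flux. Sections 6 and 7 discuss experiments and open questions. The longer estimates are in Appendices A–C.

## 2 The model

We consider a periodic hypercubic lattice with $V=L^d$ sites, $L\ge4$ even, containing $V$ fermions. In the translation-invariant gauge,

$$
\mathcal H=-t\sum_{x,a,m}\big(e^{i\theta_m\delta_{a1}}d^\dagger_{x,m}d_{x+u_a,m}+{\rm h.c.}\big)
+\Omega\sum_{x,m}\big(d^\dagger_{x,m}d_{x,m+1}+{\rm h.c.}\big)+\frac U2\sum_xn_x(n_x-1).\tag{1}
$$

Here $t,\Omega>0$, $U\ge0$ and $\theta_m=m\gamma$. The flavor $m=-\mathcal I,\dots,\mathcal I$, with $\mathcal I=(N-1)/2$, has open boundaries. If $e$ is the ground-state energy per site, the leg currents and the chiral current are

$$
I_m=\frac{\partial e}{\partial\theta_m},\qquad I_{\rm chir}=-\frac{2}{N-1}\frac{\partial e}{\partial\gamma}.
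$$

For $N=2,3$ this equals $I_{-\mathcal I}-I_{\mathcal I}$. For larger $N$ the two definitions differ, and Theorems 1 and 4 give every $I_m$.

The Raman matrix has real eigenvectors $\varphi_\alpha$, $\alpha=0,\dots,N-1$, with excitation energies

$$
\Delta_\alpha=2\Omega\,[\cos\vartheta-\cos(\alpha+1)\vartheta],\qquad \vartheta=\pi/(N+1).
$$

We write $\Delta=\Delta_1$, so that $\Delta=2\Omega$ for $N=2$ and $\Delta=\sqrt2\,\Omega$ for $N=3$. For $N\ge3$ we have $\Delta_2-2\Delta=4\Omega\cos2\vartheta\,(1-\cos\vartheta)\ge0$.

Let $a_{x\alpha}=\sum_m\varphi_\alpha(m)d_{x,m}$, and let $|0\rangle$ be the state with one fermion $\alpha=0$ on every site. Its holes are described by $b_x=(-1)^{x_1+\dots+x_d}a^\dagger_{x0}$. We set

$$
h_x=b_x^\dagger b_x,\qquad p_x=\sum_{\alpha\ge1}n_{x\alpha},\qquad N_\alpha=\sum_xn_{x\alpha}.
$$

Unit filling means $\sum_xh_x=\sum_xp_x$. Measuring energies from that of $|0\rangle$, and calling the hopping term $T$,

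$$
\mathcal H=T+\frac U2\sum_x(p_x-h_x)^2+\sum_{\alpha\ge1}\Delta_\alpha N_\alpha .\tag{2}
$$

At $\gamma=0$, particles and holes have the same dispersion $\varepsilon_k=-2t\sum_a\cos k_a$. We denote its normalized density of states by $\rho(E)$, and the Brillouin-zone average by $\int_k$.

Our results involve the matrix

$$
K_{mm'}=\varphi_0(m)\varphi_0(m')\sum_{\alpha\ge1}\frac{\varphi_\alpha(m)\varphi_\alpha(m')}{U+\Delta_\alpha}
$$

and the threshold

$$
\Delta_c(U)=\inf\{W>4dt:\ UG(W)\le1\}-U,\qquad G(W)=\int_k\frac1{W+2\varepsilon_k}.\tag{3}
$$

Since $-G'>G^2$, the threshold decreases strictly from $\Delta_c(0)=4dt$. At large $U$ it equals $8dt^2/U+O(t^4/U^3)$. For $0<\Delta<4dt$ we define $U_c$ by $\Delta_c(U_c)=\Delta$. Throughout, constants $c,C>0$ are independent of $L$.

## 3 Chiral currents

We begin with $U=0$ and $N=2$, in the thermodynamic limit. The bands are $A_k\pm r_k$, where

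$$
A_k=\varepsilon_k+2t\cos k_1\,[1-\cos(\gamma/2)],\qquad r_k^2=\Omega^2+4t^2\sin^2k_1\sin^2(\gamma/2).
$$

The Fermi level is zero by symmetry, so $e=-\int_k\max(|A_k|,r_k)$ up to a constant. Differentiating under the integral gives the slope $\kappa=\lim_{\gamma\to0}I_{\rm chir}/\gamma$:

$$
\kappa(0)=\int_{|\varepsilon_k|>\Omega}t\cos k_1\,{\rm sgn}\,\varepsilon_k+\frac{2t^2}{\Omega}\int_{|\varepsilon_k|<\Omega}\sin^2k_1
=\frac1{d\,\Omega}\int_0^\Omega E^2\rho(E)\,dE .\tag{4}
$$

The last step uses cubic symmetry and the identity $\int_k4t^2\sin^2k_1\,\delta(E-\varepsilon_k)=d^{-1}\int_{|E|}^\infty E'\rho(E')\,dE'$, which follows by partial integration in $k_1$.

In the interacting insulator, the slope can also be computed exactly.

**Theorem 1.** *Let $N=2$, or let $N\ge3$ and $\Delta\ge4dt/3$. If $\Delta>\Delta_c(U)$, there is $\gamma_0>0$ such that, for $|\gamma|\le\gamma_0$ and all large $L$, the ground state is unique and has a gap bounded below independently of $L$. Uniformly in $L$,*

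$$
I_m=-4t^2\gamma\sum_{m'}K_{mm'}\,m'+O(\gamma^3).
$$

*In particular, for $N=2,3$,*

$$
I_{\rm chir}=\frac{2t^2}{U+\Delta}\,\gamma+O(\gamma^3).\tag{5}
$$

*Proof.* By Theorem 3 below, $|0\rangle$ is the ground state at $\gamma=0$. Appendix A shows that its gap survives at small flux, and that the $\gamma$-derivatives of $I_m$ are bounded uniformly in $L$. Complex conjugation shows that $I_m$ is odd in $\gamma$. It remains to find the slope.

For $\alpha\ge1$, consider the orthogonal vectors

$$
|J_\alpha\rangle=\sum_x\big(a^\dagger_{x\alpha}a_{x+u_1,0}-a^\dagger_{x+u_1,\alpha}a_{x0}\big)|0\rangle,\qquad\langle J_\alpha|J_\alpha\rangle=2V .
$$

Each is a combination of the states $a^\dagger_{k\alpha}a_{k0}|0\rangle$, which $T$ annihilates at zero flux. In real space, every term has exactly one empty site and one doubly occupied site. Hence $|J_\alpha\rangle$ is an exact eigenstate of energy $U+\Delta_\alpha$, of the type found by Yang [15].

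At $\theta=0$ we have

$$
\partial_{\theta_m}\mathcal H|0\rangle=-it\sum_{\alpha\ge1}\varphi_\alpha(m)\varphi_0(m)|J_\alpha\rangle,\qquad\langle0|\partial^2_{\theta_m}\mathcal H|0\rangle=0 .
$$

The term of second order in $\theta$ is therefore exactly $e=-2t^2\sum_{mm'}K_{mm'}\theta_m\theta_{m'}$. Differentiation gives the result. ∎

Equation (5) requires no expansion in $t/U$ or $t/\Omega$. It shows that the response decreases strictly with $U$ in the whole phase, so its largest value there is approached at the boundary. For two flavors and $\Omega<2dt$, the enhancement factor is

$$
\mathcal R=\frac{\kappa(U_c^+)}{\kappa(0)}=\frac{2d\,t^2\,\Omega}{(U_c+2\Omega)\int_0^\Omega E^2\rho(E)\,dE}
\;\underset{\Omega\to0}{\sim}\;\frac{3}{2\Omega\rho(\Omega)} .\tag{6}
$$

Thus $\mathcal R\sim3\pi t/\Omega$ in the ladder, and $\mathcal R\sim3\pi^2t/[\Omega\ln(t/\Omega)]$ in the bilayer. The enhancement is unbounded.

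The same effect occurs at finite flux and for every $N$. Fix $0\le\gamma_1<\gamma_2<\pi/(N-1)$, and let $\bar I(U)$ be the average of $I_{\rm chir}$ over $[\gamma_1,\gamma_2]$ in the thermodynamic limit.

**Theorem 2.** *For $\Omega\le t$ the following hold, with constants depending only on $N,d,\gamma_1,\gamma_2$.*

*(a) For every $U$, $|\bar I|\le C\min(\Omega,t^2/U)$. There is a constant $\Lambda$ such that $\bar I\ge c\,\Omega$ at $U=\Lambda t^2/\Omega$.*

*(b) If $\lambda=\max(\Omega/t,\sqrt{U/t})\le1/2$, then $|\bar I|\le C\Omega\,\lambda\ln^2\lambda$.*

*(c) If $N=2$ and $U\ge t$, then $|\bar I|\le C\Omega\,(\Omega U/t^2+\sqrt{t/U})$.*

The proof is in Appendix C. By (a), the largest current that repulsion can produce is precisely of order $\Omega$. By (b), it exceeds the non-interacting current by at least $c\,t/[\Omega\ln^2(t/\Omega)]$.

Part (c) shows that, for two flavors, the current is still $o(\Omega)$ when $t\ll U\ll t^2/\Omega$. It therefore grows by an unbounded factor within the strongly coupled regime, where it peaks at $U$ of order $U_c$. At zero flux, a charge gap is already present for $U>4(1+\sqrt2)dt$ [11]. The scale of the peak is thus that of flavor saturation, which for small $\Omega$ is far above the onset of the charge gap.

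## 4 The transition to the Mott-band insulator

We now show that Eq. (3) is the true boundary. Let $G_L$ be the finite-lattice version of $G$. For $U>0$, let $W_*>4dt$ solve $UG_L(W_*)=1$, and set $\Delta_*=W_*-U$. For $U=0$, set $\Delta_*=4dt$. Monotonicity and convergence of $G_L$ imply $\Delta_*\to\Delta_c$ as $L\to\infty$.

**Theorem 3.** *Let $\gamma=0$, with $N$ and $d$ arbitrary. If $\Delta<\Delta_c(U)$, the limiting ground-state energy per site is strictly below that of $|0\rangle$. For all parameters,*

$$
\mathcal H\ge(\Delta-\Delta_*)N_1+\sum_{\alpha\ge2}\big(\Delta_\alpha-\tfrac12\Delta_*-2dt\big)N_\alpha .\tag{7}
$$

*Consequently, if $N=2$ or $\Delta\ge4dt/3$, then $|0\rangle$ is the unique ground state whenever $\Delta>\Delta_*$. Its gap lies between $(\Delta-\Delta_*)/2$ and $\Delta-\Delta_*$, and equals the latter for $N=2$.*

*Proof.* **Instability.** The unit-filling state $\prod_k(\sqrt{1-v_k^2}+v_ka^\dagger_{k1}b^\dagger_{-k})|0\rangle$ has energy per site

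$$
\int_k(U+\Delta+2\varepsilon_k)v_k^2-U\Big(\int_kv_k\Big)^2+O(\|v\|_\infty^4).
$$

If $U+\Delta<4dt$, this is negative for a small $v$ supported near $k=0$. Otherwise, choose $U+\Delta<W<U+\Delta_c$, so that $UG(W)>1$. A small $v_k\propto(W+2\varepsilon_k)^{-1}$ then makes it negative.

**Lower bound.** The case $U=0$ is immediate, so let $U>0$. Introduce the positive one-particle operators

$$
\xi_1=\varepsilon+W_*/2,\qquad \xi_\alpha=U/2\quad(\alpha\ge2).
$$

Write $T_\alpha[\xi]$ and $T_h[\xi]$ for their second quantizations on flavor $\alpha$ and on the holes. For a site $x$ and $s>0$, define the real orbitals

$$
f_\alpha=\sqrt2\,\xi_\alpha e^{-s\xi_\alpha}\delta_x,\qquad g_\alpha=\frac U{\sqrt2}\,e^{-s\xi_\alpha}\delta_x .
$$

They satisfy

$$
\sum_x\int_0^\infty\! f_\alpha f_\alpha^{\sf T}\,ds=\xi_\alpha,\qquad
\int_0^\infty\!\|g_\alpha\|^2ds=\frac U2,\qquad
\int_0^\infty\!(f_\alpha\otimes g_1+g_\alpha\otimes f_1)\,ds=U\,\delta_x\otimes\delta_x .\tag{8}
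$$

For $\alpha=1$, the second identity is the condition $UG_L(W_*)=1$. The third integrand is a total derivative.

Let $\chi_{x\alpha}=n_{x\alpha}\prod_{\beta>\alpha}(1-n_{x\beta})$ project on $\alpha$ being the highest flavor present at $x$. With $B_\alpha=b_xa_{x\alpha}\chi_{x\alpha}$ for $\alpha\ge1$, set

$$
R_\alpha=a_\alpha(f_\alpha)-b^\dagger(g_1)B_\alpha,\qquad
R_0=b(f_1)+\sum_{\alpha\ge1}a_\alpha^\dagger(g_\alpha)B_\alpha ,
$$

where $b(f)=\sum_yf(y)b_y$, and similarly for $a_\alpha$. We expand the nonnegative operator $\sum_x\int ds\sum_{\alpha\ge0}R_\alpha^\dagger R_\alpha$ into three groups of terms.

- The terms without $B$ give $T_h[\xi_1]+\sum_\alpha T_\alpha[\xi_\alpha]$, by the first identity in (8).
- The terms linear in $B$ give $-2U\sum_{x,\alpha}B_\alpha^\dagger B_\alpha$, by anticommutation and the third identity.
- The terms quadratic in $B$ are diagonal in $\alpha$. Indeed, for $\beta>\alpha$, flavor $\beta$ is present at $x$ on the range of $a^\dagger_\beta(g_\beta)B_\beta$ and absent on the range of $a^\dagger_\alpha(g_\alpha)B_\alpha$. The Pauli bounds $b(g)b^\dagger(g)\le\|g\|^2$ and $a_\alpha(g)a_\alpha^\dagger(g)\le\|g\|^2$, with the second identity, bound these terms by $U\sum_{x,\alpha}B_\alpha^\dagger B_\alpha$.

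Since $\sum_\alpha B_\alpha^\dagger B_\alpha=h_x\mathbb 1(p_x\ge1)\ge h_xp_x-\frac12p_x(p_x-1)$, we obtain

$$
T_h[\xi_1]+\sum_\alpha T_\alpha[\xi_\alpha]\ge U\sum_x\big[h_xp_x-\tfrac12p_x(p_x-1)\big].\tag{9}
$$

On the other hand, at unit filling Eq. (2) reads

$$
\mathcal H=T_h[\xi_1]+\sum_\alpha\big(T_\alpha[\xi_1]+(\Delta_\alpha-\Delta_*)N_\alpha\big)-U\sum_x\big[h_xp_x-\tfrac12p_x(p_x-1)\big].
$$

Inserting (9) and using $\xi_1-U/2\ge\Delta_*/2-2dt$ proves (7).

**Gap.** If $\Delta\ge4dt/3$, the inequality $\Delta_2\ge2\Delta$ shows that the coefficients with $\alpha\ge2$ in (7) are at least $(\Delta-\Delta_*)/2$. Conversely, for $U>0$ the vector $\sum_k(W_*+2\varepsilon_k)^{-1}a_{k1}^\dagger b_{-k}^\dagger|0\rangle$ is an eigenstate of energy $\Delta-\Delta_*$. For $U=0$, take the single term $k=0$. ∎

In $d=1$, Eq. (3) gives the known value $\Delta_c=\sqrt{U^2+16t^2}-U$ [9]. In $d=2$, the boundary is

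$$
U_c+\Delta=\frac2\pi\,U_c\,\mathbf K\!\Big(\frac{8t}{U_c+\Delta}\Big),\tag{10}
$$

where $\mathbf K$ is the complete elliptic integral as a function of its modulus.

For $N=2$ and $\Omega=t/2$, this gives $U_c\approx16t$. The homogeneous DMFT solution of Ref. [5] has its transition near $7t$, although at nonzero flux. The mode that closes the gap carries momentum $(\pi,\dots,\pi)$, because of the sign in the definition of $b_x$. A homogeneous solution cannot describe its condensation.

Every state covered by Theorem 1 is adiabatically connected to a band insulator. One first removes the flux, then raises $\Delta$ above $4dt$, and finally switches off $U$. The gap stays open along this path.

## 5 Effective strong-coupling description

We now allow arbitrary flux and arbitrary $N$. The appropriate small parameter is

$$
\epsilon=\frac{t}{\sqrt{\Delta(U+\Delta)}} .
$$

It is small in the band regime $\Omega\gg t$. It is also small in the Mott regime $U\gg t^2/\Omega$, even when $\Omega\ll t$.

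**Theorem 4.** *There are $\epsilon_0$ and $C$, depending only on $N$ and $d$, with the following property. For $\epsilon\le\epsilon_0$ and every $\gamma$, the ground state is unique, its gap is at least $\Delta/2$, and*

$$
\Big|I_m-4t^2\sum_{m'}K_{mm'}\sin[(m-m')\gamma]\Big|\le\frac{Ct^4}{\Delta(U+\Delta)^2}.\tag{11}
$$

The proof is in Appendix B. The region $\epsilon\le\epsilon_0$ is connected and contains both regimes, so the adiabatic connection holds at every flux. Since $\Delta_c(U+\Delta_c)\to8dt^2$ as $U\to\infty$, Theorem 3 shows that the scaling of the condition is optimal. Below, $\simeq$ denotes equality up to the error in (11).

### 5.1 Two flavors

Equation (11) gives

$$
I_{\rm chir}\simeq\frac{2t^2\sin\gamma}{U+2\Omega}.
$$

This contains both limits derived in Ref. [5], namely $t^2\sin\gamma/\Omega$ and $2t^2\sin\gamma/U$, and controls the crossover between them.

### 5.2 Three flavors

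Here $\varphi_{0,2}=(1,\mp\sqrt2,1)/2$ and $\varphi_1=(1,0,-1)/\sqrt2$, so

$$
I_{\rm chir}\simeq t^2\sin\gamma\left[\frac{2\cos\gamma}{U+\sqrt2\,\Omega}+\frac{1-\cos\gamma}{U+2\sqrt2\,\Omega}\right].\tag{12}
$$

At $U=0$ this agrees with Ref. [5]. At large $U$ it becomes $t^2\sin\gamma\,(1+\cos\gamma)/U$. The factor $1+\cos\gamma$ is missing from the asymptotic form given there.

For $-1<\cos\gamma<-1/3$ the two limits have opposite signs. For sufficiently small $t/\Omega$, repulsion therefore reverses the current without closing the gap. The reversal occurs near $U=-\sqrt2\,\Omega\,(1+3\cos\gamma)/(1+\cos\gamma)$.

## 6 Experimental realization

The predictions concern observables accessible with the methods of Refs. [2,3]. At weak flux and for $N=2,3$, the inverse response $\gamma/I_{\rm chir}$ should be linear in $U$ throughout the gapped phase, with slope $1/(2t^2)$. For two flavors in $d=2$ and $\Omega=t/2$, Eq. (6) gives an enhancement of about 14. The sign reversal in (12) provides a test that needs no calibration of the current.

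These are ground-state results. Lowering $\Omega$ increases the relative enhancement, but it also reduces the absolute current and the gap, so lower temperatures are needed.

## 7 Concluding remarks

We have obtained the exact zero-flux boundary of the Mott-band insulator and the exact weak-flux current inside it. We have proved that the enhancement is unbounded as $\Omega/t\to0$, and we have determined the optimal order of the flux-averaged current. At arbitrary flux, the current in the band and Mott regimes follows from one convergent expansion.

Three questions remain open:

- For $N\ge3$ and $\Delta<4dt/3$, we locate the boundary only up to a constant factor.
- At finite flux, we do not determine the exact boundary.
- We do not prove that the current increases monotonically below $U_c$, or that its global maximum is exactly at $U_c$. In particular, for $U$ of order $t$ we have only the general bound $|\bar I|\le C\Omega$.

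## Appendix A: Persistence of the gap at weak flux

We adapt the stability argument of Refs. [16,17]. Call an operator *quasi-local at $x$* if it can be approximated in the ball of radius $r$ around $x$ with an error decaying faster than every power of $r$, uniformly in $L$.

We use the following consequences of Lieb-Robinson bounds for smooth, even, finite-range Hamiltonians [18–20].

1. Let $w$ be real and rapidly decaying, with $\int w=1$ and Fourier support in $(-\delta,\delta)$. The filter $\mathcal F_\gamma(O)=\int w(\tau)e^{i\tau\mathcal H}Oe^{-i\tau\mathcal H}d\tau$ and its $\gamma$-derivatives preserve quasi-locality.
2. Along an interval on which the ground state is unique with gap at least $\delta$, it is transported by a number-conserving unitary $\mathcal U_\gamma$. The generator and its $\gamma$-derivatives are sums of quasi-local terms. Commutation with such sums, and conjugation by $\mathcal U_\gamma$, preserve quasi-locality.

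Let $\mathcal N=\sum_x(p_x+h_x)$. Theorem 3 gives $\mathcal H(0)\ge\delta\mathcal N$ for large $L$, with $\delta=(\Delta-\Delta_c)/8$. At unit filling, $\mathcal N\ge2$ on the complement of $|0\rangle$.

Suppose that the gap is at least $\delta$ between $0$ and $\gamma$. Write $\mathcal H=\sum_xH_x$ with local $H_x$, and define

$$
D_x=\mathcal U_\gamma^\dagger\mathcal F_\gamma(H_x(\gamma))\,\mathcal U_\gamma-\mathcal F_0(H_x(0))-c_x .
$$

The filter removes all transitions out of the ground state, so the constant $c_x$ can be chosen to give $D_x|0\rangle=0$. By (1) and (2), $D_x$ is quasi-local and $\|D_x\|\le C|\gamma|$. Moreover,

$$
\mathcal U_\gamma^\dagger\mathcal H(\gamma)\,\mathcal U_\gamma=\mathcal H(0)+\sum_xD_x+{\rm const}.
$$

Let $D_{x,r}$ be the partial expectation of $D_x$ in $|0\rangle$ outside the ball of radius $r$, with $D_{x,-1}=0$. The difference $D_{x,r}-D_{x,r-1}$ is Hermitian, annihilates $|0\rangle$, and has norm at most $C\min(|\gamma|,(r+1)^{-2d-4})$. It is therefore bounded below by minus this norm times the number of excitations in the ball. Summing over $x$ and $r$ gives

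$$
\sum_xD_x\ge-C|\gamma|^{1/2}\,\mathcal N .
$$

The gap is thus at least $2(\delta-C|\gamma|^{1/2})$, which exceeds $3\delta/2$ for $|\gamma|\le\gamma_0$, with $\gamma_0$ independent of $L$. By continuity at fixed $L$, the gap cannot fall to $\delta$ in this interval.

Finally, each $\gamma$-derivative of a ground-state expectation either differentiates the observable or commutes it with the generator in (2). All derivatives of $I_m$ are therefore bounded uniformly in $L$.

## Appendix B: Convergent expansion

We use the Kirkwood-Thomas method [21,22], with an extra weight on charge fluctuations that makes the estimates uniform in $U$. Put $W=U+\Delta$. At unit filling, $\mathcal H=T+\sum_x\mathcal E_x$, where

$$
\mathcal E_x=\frac U2(p_x-h_x)^2+\frac\Delta2h_x+\sum_{\alpha\ge1}\Big(\Delta_\alpha-\frac\Delta2\Big)n_{x\alpha}.
$$

An excited site costs at least $\Delta/2$. A *charged* site, with $p_x\ne h_x$, costs at least $W/2$.

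For a unit-filling configuration $\sigma\ne0$, let $X_\sigma$ be its set of excited sites and $q_\sigma$ its number of charged sites. Its on-site energy satisfies $E_\sigma\ge\max(\Delta,\Delta|X_\sigma|/2)$.

Let $\hat\sigma$ project $X_\sigma$ on its reference state and then create $\sigma$ there. These operators are even and commute with each other. Their products vanish when the supports overlap.

Set $\zeta=(\Delta/W)^{1/4}$, and give vectors the norm $|u|=\sum_\sigma\zeta^{q_\sigma}|u_\sigma|$. Then $\hat\sigma$ has norm at most $\zeta^{q_\sigma}$. For a bond $\ell=(x,y)$, write $T_\ell$ for its hopping term and $\mathcal E_\ell=\mathcal E_x+\mathcal E_y$. We claim that

$$
\big|T_\ell|\sigma\rangle\big|\le C\epsilon\,(\Delta+\mathcal E_\ell(\sigma))\,\zeta^{q_\sigma}.\tag{13}
$$

If both sites are neutral, a hop charges both, and $|t|\zeta^2=\epsilon\Delta$. Otherwise $\mathcal E_\ell\ge W/2$, the weight grows by at most $\zeta^{-2}$, and $|t|\zeta^{-2}=\epsilon W$. The bound also holds for complex $t$ and $|{\rm Im}\,\theta_m|\le1$, with $T$ continued analytically.

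**Eigenvector.** Let $S=\sum_\sigma s_\sigma\hat\sigma$, and let $S_\ell$ contain the terms touching $\ell$. The vector $e^S|0\rangle$ is an eigenvector if

$$
s_\sigma=-\frac1{E_\sigma}\sum_\ell\langle\sigma|e^{-S_\ell}T_\ell e^{S_\ell}|0\rangle .\tag{14}
$$

Since $S_\ell^3=0$, the right side is a polynomial of degree at most four. We use the norm

$$
\|S\|=\Delta^{-1}\max_z\sum_{\sigma:\,z\in X_\sigma}E_\sigma\zeta^{q_\sigma}|s_\sigma| .
$$

Two elementary estimates are needed:

$$
\sum_{\sigma\text{ touching }\ell}\Big(1+\frac{\mathcal E_\ell(\sigma)}\Delta\Big)\zeta^{q_\sigma}|s_\sigma|\le4\|S\|,\qquad
\sum_{\ell\text{ touching }\sigma}(\Delta+\mathcal E_\ell(\sigma))\le6dE_\sigma .\tag{15}
$$

By (13), a product of $T_\ell$ and $\hat\sigma_1,\dots,\hat\sigma_j$, applied to $|0\rangle$, has norm at most

$$
C\epsilon\Delta\prod_i\big(1+\mathcal E_\ell(\sigma_i)/\Delta\big)\zeta^{q_{\sigma_i}} .
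$$

It can excite a site $z$ only if $z\in\ell$ or $z\in X_{\sigma_i}$ for some $i$. In the first case there are $2d$ bonds, and we apply the first estimate in (15) to every factor. In the second case we apply it to all factors except $\sigma_i$, and sum over $\ell$ with the second estimate.

Each multilinear part of (14) thus has norm at most $C\epsilon$. For $\epsilon\le2\epsilon_0$, with $\epsilon_0$ small, the map is a contraction of the unit ball. Its fixed point is analytic in $t$ and $\theta$, and satisfies $\|S\|\le C\epsilon$.

**Gap.** Let $E$ be the eigenvalue and $\widetilde H=e^{-S}\mathcal He^S-E$. Then $\widetilde H|0\rangle=0$, and

$$
\widetilde H|\sigma\rangle=E_\sigma|\sigma\rangle+\sum_{\ell\text{ touching }\sigma}[e^{-S_\ell}T_\ell e^{S_\ell},\hat\sigma]|0\rangle .
$$

By (13) and (15), the sum has norm at most $C\epsilon E_\sigma\zeta^{q_\sigma}$. Gershgorin's theorem, applied to the weighted columns of the block $\sigma\neq0$, places all other eigenvalues in the discs $|z-E_\sigma|\le C\epsilon E_\sigma$. For real parameters and small $\epsilon_0$, the eigenvector is therefore the unique ground state, with gap at least $\Delta/2$.

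**Current.** Only configurations consisting of two charged sites on one bond contribute to $E=\sum_\ell\langle0|T_\ell e^{S_\ell}|0\rangle$. For these, $|s_\sigma|\le\Delta\|S\|/(W\zeta^2)$, so $|e|\le C\epsilon^2\Delta$ throughout the complex domain.

The energy is even in $t$, because the lattice is bipartite. Computing its quadratic term by second-order perturbation theory, and applying Cauchy's estimate in $t$, gives

$$
e=-2t^2\sum_{mm'}K_{mm'}\cos(\theta_m-\theta_{m'})+O(\Delta\epsilon^4).
$$

The error is uniform for $|{\rm Im}\,\theta_m|\le1$. Cauchy's estimate in $\theta_m$ then yields (11). ∎

## Appendix C: Bounds on the averaged current

In this appendix $e$ is the limiting energy per site of (1), with no constant subtracted. A gauge transformation moves the flux phases into the Raman term, except on $O(L^{d-1})$ bonds. Hence $e$ is independent of $\gamma$ at $\Omega=0$.

The energy gain $\mathcal G(\Omega,\gamma)=e|_{\Omega=0}-e$ is even and convex in $\Omega$, and vanishes at $\Omega=0$. It follows that $0\le\mathcal G\le2\Omega$ and that $\mathcal G/\Omega$ is nondecreasing in $\Omega>0$. Integrating over the flux gives

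$$
|\bar I|\le C\max_{i=1,2}\mathcal G(\Omega,\gamma_i).\tag{16}
$$

**Part (a).** Equation (16) gives $|\bar I|\le C\Omega$. Theorem 4 gives $|\bar I|\le Ct^2/U$ once $U\ge Ct^2/\Omega$, which completes the upper bound.

For large $U$, completeness of the $\varphi_\alpha$ turns (11) into

$$
I_{\rm chir}=\frac{4t^2}{(N-1)U}\sum_{mm'}\varphi_0(m)^2\varphi_0(m')^2(m-m')\sin[(m-m')\gamma]+O\Big(\frac{t^4}{\Omega U^2}\Big),
$$

where we used $\Omega\le t$. The sum is positive for $0<\gamma<\pi/(N-1)$. At $U=\Lambda t^2/\Omega$, the averaged leading term is $c\,\Omega/\Lambda$ and the error is $O(\Omega/\Lambda^2)$. A sufficiently large fixed $\Lambda$ proves the lower bound.

**Part (b).** First take $U=0$. Let $P$ and $P_0$ be the occupied one-particle projectors with and without the Raman term. Choose $P_0$ diagonal in the basis $j=(k,m)$, with Fermi level $\mu$.

The Raman term has zero diagonal and norm at most $2\Omega$. Put $y_j=\|(P-P_0)|j\rangle\|\le1$, so that $y_j^2=|(P-P_0)_{jj}|$. The energy gain is at most

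$$
\sum_j\big(2\Omega y_j-|\varepsilon_j-\mu|y_j^2\big)\le\sum_j\min\Big(2\Omega,\frac{\Omega^2}{|\varepsilon_j-\mu|}\Big).
$$

The Fermi level is inside the band, where $\rho$ has at most a logarithmic singularity. Hence $\mathcal G\le C(\Omega^2/t)\ln^2(t/\Omega)$ for $\Omega\le t/2$.

Interactions change $\mathcal G$ by at most $CU$. Evaluating the resulting bound at Raman coupling $\lambda t\ge\Omega$, and using the monotonicity of $\mathcal G/\Omega$, proves (b).

**Part (c).** Put $J=4t^2/U$. We may assume that $U/t$ is large and $\Omega\le J$, since otherwise (a) suffices. We compare with the Heisenberg model through the usual canonical transformation [23]; see Refs. [12,13] for related rigorous comparisons.

In the gauge with flux-free hopping, write $T=T_0+T_++T_-$, where $T_\pm$ changes $Q=\frac12\sum_x(n_x-1)^2$ by $\pm1$. Conjugating with $\exp[(T_+-T_-)/U]$ gives

$$
UQ+T_0+H_\Omega+U^{-1}\big([T_+,T_-]+[T_+-T_-,T_0]\big),
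$$

where $H_\Omega$ is the Raman term. The Taylor remainder consists of unitarily conjugated commutators of local sums, and has norm at most $CV(t^3/U^2+\Omega t/U)$.

The compression to $Q=0$ is the Heisenberg antiferromagnet with exchange $J$, in a spiral field of strength $2\Omega$. This gives an upper bound on the energy.

For a lower bound, let $O$ be a local second-order term, and let $\Pi$ project its support on single occupancy. For any fixed $\eta>0$,

$$
O\ge\Pi O\Pi-\frac{\|O\|^2}{\eta U}-(\eta U+\|O\|)(1-\Pi).
$$

Also $T_0\ge-CtQ$. For small $\eta$ and large $U/t$, the charge terms are absorbed by $UQ/2$, at a cost $CVt^4/U^3$.

What remains is the Heisenberg model with static vacancies. Filling each vacancy with a spin costs at most $C(J+\Omega)$, which the remaining $UQ/2$ absorbs. The two ground-state energies per site therefore differ by at most $C(t^3/U^2+\Omega t/U)$.

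We now use Gaussian domination for the antiferromagnet on an even torus [24]. It states that, for every real function $f$, the ground-state energy of

$$
J\sum_{\langle xy\rangle}\Big[\vec S_x\cdot\vec S_y-(f_x+f_y)(S_x^z+S_y^z)+\tfrac12(f_x+f_y)^2\Big]
$$

is at least its value at $f=0$. A field $B\cos(\gamma x_1+\phi)$ along one spin axis therefore lowers the energy per site by at most $B^2/[2J(4d-2+2\cos\gamma)]$. Incommensurate $\gamma$ follows by continuity.

The spiral-field Hamiltonian is the average of two such Hamiltonians, with doubled fields along orthogonal axes. Concavity of the ground-state energy then gives, for $\gamma\le\gamma_2<\pi$,

$$
\mathcal G\le C\big(\Omega^2/J+t^3/U^2+\Omega t/U\big).
$$

Evaluate this at Raman coupling $\max(\Omega,J\sqrt{t/U})$. The monotonicity of $\mathcal G/\Omega$ and Eq. (16) prove (c). ∎
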